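\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\X}{\mathcal X}
\newcommand{\Gr}{\mathscr G}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\dd}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the non-extinction asymptotics for the contact process on scale-free geometric random graphs}
\author{Claude}
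\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on a class of scale-free geometric random graphs containing the \emph{soft Boolean model} and the \emph{age-dependent random connection model}. We give a short, self-contained proof of the theorem of Gracar and Grauer which determines, throughout the ultrasmall regime, the order of the non-extinction probability for small infection rates. The lower bound comes from one test function and a union bound, and the upper bound from following the infection for three steps.
\end{abstract}

\section{Introduction}
The contact process is the standard model for an infection which confers no immunity. On a locally finite graph $G=(V,E)$ its state at time $t$ is the set $\xi_t\subset V$ of infected vertices. For an infection rate $\lambda>0$ it makes the transitions
\begin{align*}
A&\to A\setminus\{x\} &&\text{at rate } 1, &&\text{if } x\in A,\\
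A&\to A\cup\{x\} &&\text{at rate } \lambda\,|\{y\in A: y\sim x\}|, &&\text{if } x\notin A,
\end{align*}
where $\sim$ denotes adjacency. The process \emph{survives} if it never reaches the empty set. On $\mathbb Z^d$ an infection started in one vertex can survive only if $\lambda$ exceeds a positive critical value, see \cite{Lig}.

On scale-free graphs the picture is different, because the neighbourhood of a vertex of large degree $n$ stores the infection for a time exponential in $\lambda^2n$. This was exploited by Pemantle \cite{Pem} on trees, by Berger et al.\ \cite{BBCS} on preferential attachment networks and by Chatterjee and Durrett \cite{CD} on the configuration model. For the local limit of the configuration model with power-law exponent $\tau$, Mountford et al.\ \cite{MVY} showed that, as $\lambda\to0$, the survival probability has order
\begin{equation}\label{eq:rates}
\begin{cases}
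\lambda^{1/(3-\tau)} &\text{for } 2<\tau\le\frac52,\\
\lambda^{2\tau-3}\log(1/\lambda)^{2-\tau} &\text{for } \frac52<\tau\le3,\\
\lambda^{2\tau-3}\log(1/\lambda)^{4-2\tau} &\text{for } \tau>3.
\end{cases}
\end{equation}
Linker et al.\ \cite{LMSV} found the first two of these rates on hyperbolic random graphs. Gracar and Grauer \cite{GG} then proved that, for a large class of geometric random graphs, the second rate holds in the entire ultrasmall regime. For later work on spatial models see Barnier et al.\ \cite{BHSV} on scale-free percolation, and Fernley et al.\ \cite{FHV}, who treat a bipartite model up to logarithmic factors. Jahnel et al.\ \cite{JLM} recently showed that survival for all $\lambda>0$ holds on every connected graph whose bond percolation threshold is zero.

In this note we give a new proof of the main result of \cite{GG}, stated as Theorem \ref{thm:main} below. The separate result of that paper on extinction times in finite boxes is not discussed. The theorem covers the following examples, in which the vertices are the points of a Poisson process on $\R^d$, each carrying a uniform mark in $(0,1)$, and $\gamma\in(0,1)$ and $\delta>1$ are parameters.

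\paragraph{The soft Boolean model}
In this model from \cite{GGM} a vertex with mark $t$ has a radius of order $t^{-\gamma/d}$. Every pair of vertices receives an independent random factor with tail of order $r^{-\delta d}$. The pair is joined if its distance is at most this factor times the sum of the two radii.

\paragraph{The age-dependent random connection model}
In this model from \cite{GGLM} marks are read as birth times. Vertices at distance $r$ with marks $s<t$ are joined independently with a probability of order $1\wedge(s^\gamma t^{1-\gamma}r^d)^{-\delta}$, which imitates spatial preferential attachment.

The lower bound in \cite{GG} embeds a half-line of disjoint stars in an unexplored half-space and then quotes a survival result from \cite{LMSV}. The upper bound there uses four thresholds for the marks, several lemmas of \cite{LMSV} on traces of infection paths, and a recursion from \cite{GGM} which counts paths of every length. None of this is needed here. In Section \ref{sec:lower} the stars may overlap and nothing is explored. In Section \ref{sec:upper} there is a single threshold, and the path count is replaced by one integral, used twice. Every estimate on the contact process that we need, including those on stars, is proved below.

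\subsection{Framework}
Let $\X$ be a Poisson process on $\R^d\times(0,1)$ with Lebesgue intensity. A point $\x=(x,t)$ has \emph{location} $x$ and \emph{mark} $t$. Fix $\gamma\in(0,1)$ and $\delta>1$. We consider random graphs $\Gr$ on $\X$ which satisfy the assumption of \cite{GG}.

\begin{assum}\label{ass}
Conditionally on the vertex set, pairs $\x=(x,t)$, $\y=(y,s)$ are joined independently, with probabilities $p(\x,\y)$. For some $\alpha,\kappa_1,\kappa_2>0$ these satisfy $p_-\le p\le p_+$, where
\begin{align*}
p_-(\x,\y)&:=\alpha\big(1\wedge\kappa_1(t\wedge s)^{-\delta\gamma}|x-y|^{-\delta d}\big),\\
p_+(\x,\y)&:=1\wedge\kappa_2(t\wedge s)^{-\delta\gamma}(t\vee s)^{\delta(\gamma-1)}|x-y|^{-\delta d}.
\end{align*}
\end{assum}

Under $\P_{\x_1,\dots,\x_n}$ the graph is built on $\X\cup\{\x_1,\dots,\x_n\}$. The \emph{Palm version} has one added vertex, the origin $\0=(0,T_0)$, with an independent uniform mark $T_0$. Its law is $\P^0:=\int_0^1\P_{(0,t)}\dd t$.

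We use two standard facts, see \cite[Chapters 4 and 5]{LP}. By thinning, the number of neighbours in $\X$ of an added vertex is Poisson distributed, and so is the number of common neighbours in $\X$ of two added vertices. By Mecke's equation, for measurable $f\ge0$,
\[
\E_{\x_1,\dots,\x_n}\sum_{\y\in\X}f(\y,\Gr)=\int\E_{\x_1,\dots,\x_n,\y}f(\y,\Gr)\dd\y .
\]

\begin{remark}\label{rem:sandwich}
Using one uniform variable for each pair of vertices, we can place $\Gr$ between the graphs with connection probabilities $p_-$ and $p_+$. Adding edges only helps the infection. We may therefore take $p=p_-$ for the lower bound and $p=p_+$ for the upper bound. These two models are translation invariant, even if $\Gr$ is not.
\end{remark}

\subsection{The contact process and its graphical representation}
On a fixed locally finite graph $G$ we construct the process from independent Poisson processes in time, as in \cite{Lig}: \emph{recovery marks} at rate $1$ on each vertex, and \emph{arrows} at rate $\lambda$ on each directed edge. An \emph{infection path} moves forward in time, avoids recovery marks and makes finitely many jumps, each along an arrow. The set $\xi^x_t$ consists of the vertices reached at time $t$ by infection paths starting in $x$ at time $0$. In particular, the process on a subgraph is contained in the process on $G$.

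We write $\bP$ and $\bE$ for probability and expectation in this construction, and
\[
q(x):=\bP\big(\xi^x_t\ne\emptyset\text{ for all }t\ge0\big).
\]
On a random graph, $q(x)$ is a function of the graph.

\section{Non-extinction probability}
The quantity of interest is $\Gamma(\lambda):=\E^0[q(\0)]$, the probability that an infection started in a typical vertex survives. The notation $f\asymp g$ means that $f/g$ is bounded away from zero and infinity for small $\lambda$.

\begin{theorem}[{\cite[Theorem 2.1]{GG}}]\label{thm:main}
If Assumption \ref{ass} holds with $\gamma>\frac{\delta}{\delta+1}$, then
\[
\Gamma(\lambda)\asymp\frac{\lambda^{2/\gamma-1}}{\log(1/\lambda)^{(1-\gamma)/\gamma}}\qquad\text{as }\lambda\to0 .
\]
\end{theorem}

A vertex with mark $t$ has degree of order $t^{-\gamma}$. Hence $\tau=1+\frac1\gamma$, and this is the second rate in \eqref{eq:rates}. Note that $\gamma>\frac12$, because $\delta>1$. Throughout we write
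\[
b:=\tfrac1\gamma-1\in(0,1),\qquad L:=\log(1/\lambda),\qquad T:=(\theta L\lambda^{-2})^{-1/\gamma},
\]
where the constant $\theta>0$ will be large for the lower bound and small for the upper bound. Since
\begin{equation}\label{eq:T}
T^{1-\gamma}=(\theta L)^{-b}\lambda^{2b},
\end{equation}
the theorem says that $\Gamma(\lambda)\asymp\lambda T^{1-\gamma}$, whatever the value of $\theta$. It thus follows from Propositions \ref{prop:lower} and \ref{prop:upper} below. As in \cite{MVY,GG}, one should read $\lambda T^{1-\gamma}$ as the probability that the origin directly infects a vertex with mark below $T$.

We always assume $\lambda\le\frac12$. Constants $c,C>0$ depend only on $d$ and the parameters in Assumption \ref{ass}, and may change from line to line. Numbered constants are fixed.

\subsection{Lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
If Assumption \ref{ass} holds with $\gamma>\frac\delta{\delta+1}$, there are $\theta,c>0$ such that $\Gamma(\lambda)\ge c\lambda T^{1-\gamma}$ for all small $\lambda$.
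\end{prop}

In this subsection $p=p_-$. As in \cite{BBCS}, the infection will travel along vertices of growing degree. As in \cite{JM,GLM,GG}, consecutive ones are linked by a common neighbour. We ask for such links between \emph{all} pairs of vertices in certain regions around the origin. This fails with probability $O(T)$, which is negligible against the probability $T^{1-\gamma}$ that the origin is attached, so no independence is required.

Put $\varepsilon:=\gamma-\frac\delta{\delta+1}>0$ and $c_0:=\frac12\alpha(1\wedge\kappa_1)V_d$, where $V_d$ is the volume of the unit ball. For $u\in(0,1)$ let
\[
B(u):=\{(x,t):\ |x|^d\le u^{-1-\varepsilon},\ t\le u\}.
\]
We call $u$ \emph{good} if, in the graph on $\X$,
\begin{itemize}
\item there is a vertex in $B(u)$,
\item every vertex in $B(u)$ has degree at least $c_0u^{-\gamma}$, and
\item every vertex in $B(u)$ is within graph distance two of every vertex in $B(u/2)$.
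\end{itemize}

\begin{lemma}\label{lem:good}
For all $u\in(0,1)$ we have $\P(u\text{ is not good})\le Cu$.
\end{lemma}

\begin{proof}
Add vertices $\x\in B(u)$ and $\y\in B(u/2)$, with locations $x$ and $y$. The points whose location $z$ satisfies $|z-x|^d\le u^{-\gamma}$ form a set of measure $V_du^{-\gamma}$. Each of them is joined to $\x$ with probability at least $\alpha(1\wedge\kappa_1)$. Since $|z-y|^d\le Cu^{-1-\varepsilon}$, each is joined to $\y$ with probability at least $cu^{\delta(1+\varepsilon-\gamma)}=cu^{\gamma-\varepsilon}$.

So the number of neighbours of $\x$ in $\X$ is Poisson with mean at least $2c_0u^{-\gamma}$, and the number of common neighbours of $\x$ and $\y$ is Poisson with mean at least $cu^{-\varepsilon}$. A Poisson variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. As $B(u)$ has measure $V_du^{-\varepsilon}$, a union bound and Mecke's equation give
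\[
\P(u\text{ is not good})\le e^{-V_du^{-\varepsilon}}+Cu^{-\varepsilon}e^{-cu^{-\gamma}}+Cu^{-2\varepsilon}e^{-cu^{-\varepsilon}}\le Cu.\qedhere
\]
\end{proof}

The next lemma carries the infection across one link. Estimates of this type are well known, see \cite{Pem,BBCS,CD,MVY}. Huang and Durrett \cite{HD}, following \cite{CD}, obtain them from an exponential supermartingale for an auxiliary one-dimensional chain, together with a separate estimate for the initial phase. We include the state of the centre in the exponential test function, which makes both steps unnecessary.

\begin{lemma}\label{lem:link}
There is an absolute constant $C_1$ with the following property. Let $x,x'$ be vertices of a locally finite graph at distance at most two, and suppose that $h:=\lambda^2\deg(x)/6\ge36L$. Then
\[
\bP\big(x'\in\xi_j^x\text{ for some integer }j\ge1\big)\ge1-C_1/h .
\]
\end{lemma}

\begin{proof}
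We may restrict the process to the finite graph $H$ formed by the edges at $x$ and a shortest path from $x$ to $x'$. Let $\mathcal L$ be its generator, $n=\deg(x)$ and $r=(1+\lambda/2)^{-1}\le1-\lambda/3$. For a configuration $A$ containing exactly $k$ neighbours of $x$, set
\[
\varphi(A):=\begin{cases}r^k&\text{if }x\notin A,\\ r^k/h&\text{if }x\in A.\end{cases}
\]
A transmission along an edge not containing $x$ cannot increase $\varphi$, and $h\ge3$. Hence, if $x\notin A$,
\[
\mathcal L\varphi(A)\le r^k\Big(\frac{k\lambda}2-k\lambda\Big(1-\frac1h\Big)\Big)\le0 .
\]
If $x\in A$, then $n\lambda^2/3=2h$ gives
\[
\mathcal L\varphi(A)\le r^k\Big(1+\frac{k\lambda}{2h}-\frac{(n-k)\lambda^2}{3h}\Big)\le r^k\,\frac{k\lambda-h}{h}\le e^{-k\lambda/3}e^{(k\lambda-h)/3}=e^{-h/3}.
\]
Since $\varphi(\emptyset)=1$ and $\varphi(\{x\})=1/h$, Dynkin's formula yields, for every integer $J\ge1$,
\[
\bP(\xi^x_J=\emptyset)\le\bE\,\varphi(\xi^x_J)\le1/h+Je^{-h/3}.
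\]

Every vertex of $H$ is joined to $x'$ by a path with at most three edges. So from any non-empty configuration, $x'$ is infected one time unit later with probability at least $c_1\lambda^3$, where $c_1=e^{-4}6^{-3}$. Indeed, it suffices that such a path has no recovery marks and has arrows in successive thirds of the time interval. By the Markov property,
\[
\bP\big(\xi_J^x\ne\emptyset\text{ and }x'\notin\xi^x_j\text{ for }j=1,\dots,J\big)\le(1-c_1\lambda^3)^J\le\frac1{c_1\lambda^3J}.
\]
Take $J=\lceil e^{h/6}\rceil$ and note that $\lambda^{-3}\le e^{h/12}$. The last two bounds then add up to at most $1/h+2e^{-h/6}+e^{-h/12}/c_1\le C_1/h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\theta=216/c_0$. Let $F$ be the event that $2^{-k}T$ is good for all $k\ge0$ and that the origin has a neighbour in $B(T)$. The points of $B(T)$ with $|x|^d\le T^{-\gamma}$ form a set of measure $V_dT^{1-\gamma}$, and each is joined to the origin with probability at least $\alpha(1\wedge\kappa_1)$. By Lemma \ref{lem:good}, for small $\lambda$,
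\[
\P^0(F)\ge1-e^{-2c_0T^{1-\gamma}}-\sum_{k\ge0}C2^{-k}T\ge c_0T^{1-\gamma}.
\]

Fix a graph in $F$. Choose a neighbour $\x_0\in B(T)$ of the origin and, for $k\ge1$, any $\x_k\in\X\cap B(2^{-k}T)$. These vertices need not be distinct. For each $k\ge0$, the distance from $\x_k$ to $\x_{k+1}$ is at most two and $\lambda^2\deg(\x_k)/6\ge36L\,2^{k\gamma}$. Apply Lemma \ref{lem:link} to these pairs in turn, restarting from $\x_k$ alone at the integer time at which it is found infected. For small $\lambda$, with probability at least
\[
1-\sum_{k\ge0}\frac{C_1}{36L\,2^{k\gamma}}\ge\frac12,
\]
we obtain integers $j_1<j_2<\cdots$ with $\x_k\in\xi^{\x_0}_{j_k}$ for all $k\ge1$. As $j_k\to\infty$, this shows $q(\x_0)\ge\frac12$. The origin transmits to $\x_0$ before recovering with probability $\frac\lambda{1+\lambda}$. Therefore $\Gamma(\lambda)\ge\frac{\lambda}{2(1+\lambda)}c_0T^{1-\gamma}$.
\end{proof}

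\subsection{Upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
If Assumption \ref{ass} holds with $\gamma>\frac12$, there are $\theta,C>0$ such that $\Gamma(\lambda)\le C\lambda T^{1-\gamma}$ for all small $\lambda$.
\end{prop}

In this subsection $p=p_+$. For $\x=(x,t)$, scaling and $\delta>1$ give
\begin{equation}\label{eq:kernel}
\int_{\R^d}p\big(\x,(y,s)\big)\dd y=C(t\wedge s)^{-\gamma}(t\vee s)^{\gamma-1}\le C\big(t^{\gamma-1}s^{-\gamma}+t^{-\gamma}s^{\gamma-1}\big).
\end{equation}
Integrating over $s$ and using $t^{\gamma-1}\le t^{-\gamma}$, we see that the number of neighbours of $\x$ in $\X$ is Poisson with mean at most $C_0t^{-\gamma}$, for a constant $C_0$. In particular, the graph is almost surely locally finite.

The proof rests on two lemmas, which we prove afterwards. The first holds on every graph. Its closest precursor is \cite[Lemma 5.5]{LMSV}, which combines a factor $e^{c\lambda^2\deg(x)}$ with a sum over paths of all lengths.

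\begin{lemma}\label{lem:local}
For every vertex $x$ of a locally finite graph,
\begin{align}
q(x)&\le\lambda\sum_{y\sim x}q(y),\label{eq:one}\\
q(x)&\le\lambda e^{\lambda^2\deg(x)}\sum_{y\sim x}\Big(1\wedge\lambda\sum_{z\sim y,\,z\ne x}q(z)\Big).\label{eq:two}
\end{align}
\end{lemma}

By \eqref{eq:one} we have $q(z)\le1\wedge\lambda\deg(z)$. Inserting this into \eqref{eq:two} and writing $D:=\deg(\0)$, we get
\begin{equation}\label{eq:three}
q(\0)\le\lambda e^{\lambda^2D}Z,\qquad\text{where}\quad Z:=\sum_{\y\sim\0}\Big(1\wedge\lambda\sum_{\z\sim\y,\,\z\ne\0}\big(1\wedge\lambda\deg(\z)\big)\Big).
\end{equation}

\begin{lemma}\label{lem:Z}
For all $t\in(0,1)$ we have $\E_{(0,t)}Z\le C\lambda^b\big(t^{\gamma-1}+\lambda Lt^{-\gamma}\big)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\sigma:=\frac12\min\{b,1-b\}$ and $\theta:=\sigma/(7C_0)$. By \eqref{eq:one},
\begin{equation}\label{eq:transport}
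\Gamma(\lambda)\le\lambda\,\E^0\sum_{\y\sim\0}q(\y)=\lambda\int_0^1\E_{(0,t)}[Dq(\0)]\dd t .
\end{equation}
The equality is the usual mass transport. By Mecke's equation the expected sum equals
\[
\int_0^1\int_0^1\int_{\R^d}\E_{(0,s),(y,t)}\big[\1\{(0,s)\sim(y,t)\}\,q((y,t))\big]\dd y\dd s\dd t .
\]
Shifting all locations by $-y$ and applying Mecke's equation to the point $(-y,s)$ gives the last integral in \eqref{eq:transport}.

As $q\le1$, the marks $t\le T$ contribute at most $\int_0^TC_0t^{-\gamma}\dd t=CT^{1-\gamma}$ to that integral. It remains to show that the other marks contribute $o(T^{1-\gamma})$.

Fix $t>T$ and put $M:=7C_0t^{-\gamma}+2L$. Since $D$ is Poisson with mean at most $C_0t^{-\gamma}$ and $e^2-1<7$,
\[
\E_{(0,t)}\big[D\1\{D>M\}\big]\le\E_{(0,t)}e^{2D-M}\le e^{-2L}=\lambda^2 .
\]
On $\{D\le M\}$ we have $De^{\lambda^2D}\le CLt^{-\gamma}\lambda^{-\sigma}$, because $7C_0\lambda^2t^{-\gamma}\le\sigma L$. Hence \eqref{eq:three} and Lemma \ref{lem:Z} give
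\[
\E_{(0,t)}[Dq(\0)]\le\lambda^2+CL\lambda^{1+b-\sigma}\big(t^{-1}+\lambda Lt^{-2\gamma}\big).
\]
Now $\int_T^1t^{-1}\dd t\le CL$ and $\int_T^1t^{-2\gamma}\dd t\le CT^{1-2\gamma}\le CL\lambda^{2b-2}$, so that
\[
\int_T^1\E_{(0,t)}[Dq(\0)]\dd t\le\lambda^2+CL^3\big(\lambda^{1+b-\sigma}+\lambda^{3b-\sigma}\big).
\]
All three exponents of $\lambda$ are strictly larger than $2b$. By \eqref{eq:T}, the right-hand side is $o(T^{1-\gamma})$.
\end{proof}

We turn to the two lemmas. For the first we count the transmissions which leave a star. Such a count, and the probability $(1+\lambda)^{-k}$ below, also appear in the work of Huang and Durrett \cite{HD} on periodic trees. They bound the lifetime of the star by repeated trials. We only need the time for which its centre is infected, and obtain it from an identity for the last recovery.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $W$ be any set of neighbours of $x$, and let $S$ be the star with centre $x$ and edges $\{x,y\}$, $y\in W$. Let $(\zeta_t)$ be the process started in $x$ which uses only the arrows on edges of $S$. This is a finite Markov chain which is absorbed in $\emptyset$, so
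\[
m(v):=\bE\int_0^\infty\1\{v\in\zeta_t\}\dd t
\]
is finite for every vertex $v$ of $S$. We claim that
\begin{equation}\label{eq:m}
m(y)\le\lambda m(x)\quad\text{for }y\in W,\qquad\text{and}\qquad m(x)\le e^{\lambda^2|W|}.
\end{equation}
A leaf $y$ recovers exactly as often as it becomes infected. The expected number of its recoveries is $m(y)$, and that of its infections is at most $\lambda m(x)$. This proves the first bound.

For the second, let $K_t:=|\zeta_t\cap W|$. If $x$ recovers while $k$ leaves are infected, then it is never infected again precisely when each of these leaves recovers before transmitting. This has probability $(1+\lambda)^{-k}\ge e^{-\lambda k}$. While infected, $x$ recovers at rate one, and exactly one of its recoveries is the last. Therefore
\[
1=\bE\int_0^\infty\1\{x\in\zeta_t\}(1+\lambda)^{-K_t}\dd t\ \ge\ m(x)\exp\Big(-\frac{\lambda}{m(x)}\sum_{y\in W}m(y)\Big)\ \ge\ m(x)e^{-\lambda^2|W|}.
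\]
The middle step is Jensen's inequality for the measure $\1\{x\in\zeta_t\}\dd t\dd\bP$, which has total mass $m(x)$ and gives $K_t$ an integral of at most $\sum_{y\in W}m(y)$. This proves \eqref{eq:m}.

Call an arrow from $v$ to $z$ at time $t$ an \emph{exit} if $v\in\zeta_t$ and $\{v,z\}$ is not an edge of $S$. Here $z$ may be a vertex of $S$. Almost surely there are finitely many exits. An infection path from $(x,0)$ which outlasts $\zeta$ must use an edge outside $S$, and the first arrow on which it does so is an exit. So if $\xi^x$ survives, then the infection started at the tip of some exit survives.

Whether $v\in\zeta_t$ is decided before time $t$, whereas survival from $(z,t)$ is decided after time $t$ and has probability $q(z)$. Hence, for an edge $\{v,z\}$ outside $S$, the expected number of exits from $v$ to $z$ which start a surviving infection is $\lambda m(v)q(z)$. Summing over these edges and using \eqref{eq:m}, we obtain
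\[
q(x)\le\lambda e^{\lambda^2|W|}\Big(\sum_{y\sim x,\,y\notin W}q(y)+\sum_{y\in W}\lambda\sum_{z\sim y,\,z\ne x}q(z)\Big).
\]
The choice $W=\emptyset$ gives \eqref{eq:one}. For \eqref{eq:two}, let $W$ consist of the neighbours $y$ with $\lambda\sum_{z\sim y,\,z\ne x}q(z)\le1$, and use $q(y)\le1$ for the others.
\end{proof}

The second lemma is a direct computation. The two powers $t^{-\gamma}$ and $t^{\gamma-1}$ in it are familiar from the path counts in \cite{DMM,GGM,GG}.

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Let $0<\eta\le\frac12$. Splitting the integrals at $s=\eta^{1/\gamma}$ and using $\frac12<\gamma<1$, we find
\[
\int_0^1s^{-\gamma}(1\wedge\eta s^{-\gamma})\dd s\le C\eta^b,\qquad\int_0^1s^{\gamma-1}(1\wedge\eta s^{-\gamma})\dd s\le C\eta\log(1/\eta).
\]
Write $\y=(y,s)$. By \eqref{eq:kernel} it follows that, for every $\x$ with mark $t$,
\begin{equation}\label{eq:integral}
\int p(\x,\y)\,(1\wedge\eta s^{-\gamma})\dd\y\le C\big(\eta^bt^{\gamma-1}+\eta\log(1/\eta)\,t^{-\gamma}\big).
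\end{equation}

We now evaluate $Z$ from the inside out, with $\0=(0,t)$ and $\z=(z,u)$. Under $\P_{\0,\y,\z}$, the degree of $\z$ is at most $2$ plus the number of its neighbours in $\X$. The latter is independent of the edges among $\0,\y,\z$, so
\[
\E_{\0,\y,\z}\big[1\wedge\lambda\deg(\z)\,\big|\,\0\sim\y\sim\z\big]\le1\wedge\lambda(2+C_0u^{-\gamma})\le C(1\wedge\lambda u^{-\gamma}).
\]
By Mecke's equation and \eqref{eq:integral} with $\eta=\lambda$,
\[
\E_{\0,\y}\Big[\sum_{\z\sim\y,\,\z\ne\0}\big(1\wedge\lambda\deg(\z)\big)\,\Big|\,\0\sim\y\Big]\le C\big(\lambda^bs^{\gamma-1}+\lambda Ls^{-\gamma}\big)\le C\lambda^bs^{-\gamma}.
\]
Finally, Mecke's equation, the inequality $\E[1\wedge Y]\le1\wedge\E Y$ and \eqref{eq:integral} with $\eta=\lambda^{1+b}\le\lambda$ give
\[
\E_{(0,t)}Z\le C\int p(\0,\y)\,(1\wedge\lambda^{1+b}s^{-\gamma})\dd\y\le C\big(\lambda^bt^{\gamma-1}+\lambda^{1+b}Lt^{-\gamma}\big).\qedhere
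\]
\end{proof}

\end{document}
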